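\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title[Arakelov inequalities and gaps in the Hodge filtration]
{Arakelov inequalities, gaps in the Hodge filtration and the uniformization of Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{example}[thm]{Example}
\newtheorem{setup}[thm]{Set-up}
\numberwithin{equation}{section}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\BL}{{\mathbb L}}
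\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\BS}{{\mathbb S}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fk}{{\mathfrak k}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\id}{{\rm id}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\End}{{\rm End}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Hg}{{\rm Hg}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\tY}{\tilde Y}
\begin{document}
\begin{abstract}
Let $Y$ be an $n$-dimensional projective manifold, finite over $\sA_g$ or over any other Shimura variety, and let $\V$ be a polarized variation of Hodge structures on $Y$. We show that the Hodge filtration of $H^*(Y,\V)$ has at least $n+1$ jumps, and that $Y$ is itself a Shimura variety if and only if this minimum is attained by an integral variation with infinite monodromy. The criterion applies in all weights and to all bounded symmetric domains, and it involves no condition on slopes or on stability.

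The main step determines the case of equality in the Arakelov inequalities of Eyssidieux: a graded piece of the de Rham complex with Euler characteristic zero is exact. In weight one we list all cases of equality. For a family of Abelian varieties, a single missing Hodge degree in the cohomology of one of the direct image sheaves forces the base to be a rigid Shimura variety.
\end{abstract}
\maketitle
\tableofcontents
\renewcommand{\thethm}{\arabic{thm}} \renewcommand{\theequation}{\arabic{equation}}

Consider a connected complex projective manifold $Y$ of dimension $n\geq 1$ with universal covering $\tY$, and a polarized $\C$-variation of Hodge structures $\V\neq 0$ on $Y$, of any weight. Its Higgs bundle
$$
\Big(E=\bigoplus_p E^p,\ \ \theta:E^p\longrightarrow E^{p-1}\otimes\Omega^1_Y\Big)
$$
defines for each integer $p$ a complex of locally free sheaves
$$
\sK_p(\V):\qquad E^p\longrightarrow E^{p-1}\otimes\Omega^1_Y\longrightarrow\cdots\longrightarrow E^{p-n}\otimes\Omega^n_Y ,
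$$
placed in degrees $0,\ldots,n$. By a theorem of Deligne (see \cite[\S 2]{Zu}) its hypercohomology $\HH^i(Y,\sK_p(\V))$ is the graded piece $\Gr^p_FH^i(Y,\V)$ of the Hodge filtration. We call
$$
J(\V)=\{p\in\Z;\ \Gr_F^pH^i(Y,\V)\neq 0\mbox{ for some }i\}
$$
the set of \emph{Hodge degrees} of $H^*(Y,\V)$, and we write
$$
e^p(\V)=\sum_i(-1)^{n-i}\dim\Gr^p_FH^i(Y,\V)=\sum_{j=0}^n(-1)^{n-j}\chi(E^{p-j}\otimes\Omega^j_Y).
$$
By Riemann-Roch, $e^p(\V)$ is a Chern number.

Suppose that $Y$ is a curve and that $\V=R^1f_*\C_X$ for a non-isotrivial smooth family $f:X\to Y$ of $g$-dimensional Abelian varieties. Then
$$
e^1(\V)=g\cdot\deg(\Omega^1_Y)-2\cdot\deg(E^{1,0}),
$$
and $e^1(\V)\geq 0$ is the Arakelov inequality of Faltings \cite{Fa}. Equality says that of the three possible Hodge degrees $0,1,2$ the middle one is missing. By Viehweg and Zuo \cite{VZ1} this happens only over Shimura curves.

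The inequality has been extended to higher dimensions in two ways. In \cite{VZ2} Viehweg and Zuo replace degrees by slopes. They show, under additional assumptions, that equality leads to Shimura varieties covered by products of balls. M\"oller, Viehweg and Zuo \cite{MVZ} characterize Kuga fibre spaces by this equality together with a condition on the length of the Higgs field. Later work in this direction includes that of Koziarz and Maubon on maximal representations \cite{KM1}, \cite{KM2}, and the recent characterizations of ball quotients by Costantini, Greb and Tamborini \cite{CGT} and by Xu \cite{Xu}.

Eyssidieux \cite{Ey} keeps the Hodge number instead of the degree. Using Gromov's $L^2$-methods he proves that $e^p(\V)\geq 0$ for all $p$ and in all weights, for example if $Y$ is K\"ahler hyperbolic. Equality holds trivially if $\sK_p(\V)$ is exact. Exact complexes do occur over locally symmetric varieties, and they were used by Eyssidieux and Mok to recognize certain totally geodesic submanifolds from their tangent spaces (see \cite{Ey} and \cite{EM}). In this article we show that the numerical equality alone implies exactness, and we deduce a characterization of Shimura varieties by Hodge numbers.

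An example shows what to expect. If $\V$ has Hodge bundles $E^0,\ldots,E^k$, there are $n+k+1$ possible Hodge degrees. Let $Y$ be a compact quotient of a bounded symmetric domain, and let $\V$ be given by the representation of highest weight $2\rho$, the sum of the positive roots. Here $k=2n$, but by Kostant's theorem only the Hodge degrees $0,3,\ldots,3n$ occur (see Section \ref{ho}). So $\V$ has no more Hodge degrees than the constant local system $\C_Y$. We will see that this is the minimum, and that it is attained by non-unitary variations only over locally symmetric varieties.

\begin{setup}\label{in.1} The manifold $Y$ has the following two properties.
\begin{enumerate}
\item[($*$)] $Y$ is K\"ahler hyperbolic, i.e. the pullback to $\tY$ of some K\"ahler form on $Y$ is the differential of a bounded one-form.
\item[($**$)] Each point of $\tY$ is an isolated point of the common zero set of finitely many bounded holomorphic functions on $\tY$.
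\end{enumerate}
\end{setup}

Both hold if $Y$ has a finite morphism to the moduli stack $\sA_g$ of polarized Abelian varieties, or to any quotient of a bounded symmetric domain by a torsion free discrete group (Lemma \ref{bo.1}). No relation between such a morphism and $\V$ is required.

\begin{theorem}\label{in.2} In the Set-up \ref{in.1} one has for all $\V$ and all $p$
\begin{equation}\label{eqin.1}
e^p(\V)\geq 0,
\end{equation}
and the following conditions are equivalent:
\begin{enumerate}
\item[a.] $e^p(\V)=0$.
\item[b.] $p\notin J(\V)$.
\item[c.] The complex of sheaves $\sK_p(\V)$ is exact.
\end{enumerate}
\end{theorem}

The inequality (\ref{eqin.1}) is Eyssidieux's. The new assertion is that a) implies c).

We say that $Y$ is a \emph{Shimura variety} if $\tY$ is a bounded symmetric domain and $\pi_1(Y)$ is an arithmetic lattice in $\Aut(\tY)$. No congruence condition is imposed, so this property is invariant under finite \'etale coverings. We call $\V$ \emph{unitary} if $\theta=0$.

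\begin{theorem}\label{in.3} In the Set-up \ref{in.1} one has for all $\V$
\begin{equation}\label{eqin.2}
\# J(\V)\geq n+1.
\end{equation}
\begin{enumerate}
\item[a.] $\tY$ is a bounded symmetric domain if and only if (\ref{eqin.2}) is an equality for some non-unitary $\C$-variation of Hodge structures. The pullback of such a variation to $\tY$ is homogeneous.
\item[b.] $Y$ is a Shimura variety if and only if (\ref{eqin.2}) is an equality for some $\Z$-variation of Hodge structures with infinite monodromy.
\end{enumerate}
\end{theorem}

Part b) covers all compact Shimura varieties, including the exceptional ones and the others which are not of Abelian type. For curves and for ball quotients it separates the arithmetic lattices from the non-arithmetic ones.

Assume next that $\V$ is of weight one, with Hodge bundles $E^{1,0}=E^1$ and $E^{0,1}=E^0$. For $1\leq p\leq n$ the inequality (\ref{eqin.1}) reads
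\begin{equation}\label{eqin.3}
(-1)^{n-p}\chi(E^{1,0}\otimes\Omega_Y^{p-1})\leq(-1)^{n-p}\chi(E^{0,1}\otimes\Omega_Y^{p}).
\end{equation}
Let $\BL$ denote the standard homogeneous variation on the $n$-dimensional ball, with $\rk(E^{1,0})=n$ and $\rk(E^{0,1})=1$. Let $\BS$ denote the spin variation on the symmetric domain of ${\rm SO}(n,2)$, for $n\geq 3$ odd. Both $\bigwedge^p\BL$ and $\BS$ have two non-zero Hodge bundles, which we place in bidegrees $(1,0)$ and $(0,1)$.

\begin{theorem}\label{in.4} In the Set-up \ref{in.1} let $\V$ be of weight one, and let $1\leq p\leq n$. Then (\ref{eqin.3}) is an equality exactly in the following two cases:
\begin{enumerate}
\item[i.] $\tY$ is a ball, and the pullback of $\V$ is a direct sum of copies of $\bigwedge^p\BL$.
\item[ii.] $n=2p-1\geq 3$, $\tY$ is the domain of ${\rm SO}(n,2)$, and the pullback of $\V$ is a direct sum of copies of $\BS$.
\end{enumerate}
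\end{theorem}

For a family of Abelian varieties one missing Hodge degree suffices, in any of the direct image sheaves.

\begin{theorem}\label{in.5} Let $f:X\to Y$ be a smooth family of polarized $g$-dimensional Abelian varieties for which the morphism $\varphi:Y\to\sA_g$ is finite. Assume one of the following conditions:
\begin{enumerate}
\item[i.] $e^p(R^kf_*\C_X)=0$ for some $0\leq k\leq 2g$ and some $p$ with
$$\max\{0,k-g\}\leq p\leq\min\{k,g\}+n.$$
\item[ii.] For each irreducible $\C$-sub-variation of Hodge structures in $R^1f_*\C_X$ one of the inequalities (\ref{eqin.3}) is an equality.
\end{enumerate}
Then $Y$ is a Shimura variety, $\varphi$ is an immersion onto a Shimura subvariety of Hodge type, and the family is rigid.
\end{theorem}

So over any other base every Hodge degree allowed by the Hodge numbers of the fibres does occur in $H^*(Y,R^kf_*\C_X)$.

\begin{remark}\label{in.6} Some hypothesis on $Y$ is needed for (\ref{eqin.2}), since a non-trivial unitary local system of rank one on an Abelian variety has no cohomology. We do not know whether the Set-up \ref{in.1} can be replaced by the finiteness of the period map of $\V$ when the period domain is not Hermitian. In contrast to \cite{VZ2}, we only treat compact bases.
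\end{remark}

In Section \ref{bo} we show that, under ($**$), a complex of vector bundles without $L^2$-cohomology on $\tY$ is exact. Together with Gromov's spectral gap this gives Theorem \ref{in.2} in Section \ref{l2}. In Section \ref{sl} we prove (\ref{eqin.2}) and show that equality determines the slopes of all Hodge bundles, and hence makes the Higgs field parallel. Section \ref{un} deduces the uniformization and the arithmeticity. The converse statements and Theorem \ref{in.4} are proved in Section \ref{ho}, and Theorem \ref{in.5} in Section \ref{av}.\vspace{.2cm}

{\bf Notations.} All variations of Hodge structures are polarized. The flat Hermitian form is denoted by $Q$, the Hodge metric by $h$, and the flat connection by
$$
D=\nabla+\theta+\theta^*,
$$
where $\nabla$ is the Chern connection of $(E,h)$. A variation on a bounded symmetric domain $G/K$, with $G$ connected and semisimple, is \emph{homogeneous} if its period map is equivariant for a representation of $G$ preserving $Q$. For a Lie group $G$ we write $G^+$ for the identity component. A lattice in $\Aut(\tY)$ is \emph{arithmetic} if it is commensurable with the image of $M(\Z)\cap M(\R)^+$, for a semisimple $\Q$-group $M$ and a surjection $M(\R)^+\to\Aut(\tY)^+$ with compact kernel.

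\section{Bounded holomorphic functions and $L^2$-cohomology}\label{bo}
\renewcommand{\thethm}{\arabic{section}.\arabic{thm}} \renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

We first verify the conditions of the Set-up in the cases mentioned in the introduction.

\begin{lemma}\label{bo.1} Let $B$ be a bounded symmetric domain, and let $\phi:\tY\to B$ be a holomorphic map with discrete fibres, equivariant for a homomorphism $\pi_1(Y)\to\Aut(B)$. Then $Y$ satisfies {\rm ($*$)} and {\rm ($**$)}.
\end{lemma}
\begin{proof}
For ($**$) at a point $x$ take the coordinates of $\phi-\phi(x)$.

The Bergman form of $B$ is the differential of a one-form which is bounded for the Bergman metric \cite[0.1, 0.3]{Gr}. Its pullback descends to a semi-positive form $\omega_0$ on $Y$. Up to a positive factor, $\omega_0$ represents the first Chern class of the invertible sheaf on $Y$ defined by $\phi^*\omega_B$. Since $\phi$ has discrete fibres, $\int_Z\omega_0^{\dim Z}>0$ for all subvarieties $Z$ of $Y$. By the Nakai-Moishezon criterion there is a K\"ahler form $\omega=\omega_0+d\beta$ on $Y$. As $Y$ is compact, $\beta$ is bounded and $\omega_0\leq C\cdot\omega$ for some $C$. So the pullback of $\omega$ has a bounded primitive.
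\end{proof}

Give $\tY$ the pullback of a K\"ahler metric on $Y$. Let $(\sC^\bullet,\delta)$ be a finite complex of Hermitian holomorphic vector bundles on $\tY$, whose differential $\delta$ is $\sO_{\tY}$-linear and bounded. We write $L^2(\sC^\bullet)$ for the space of all square integrable $(0,\bullet)$-forms $u$ with values in $\sC^\bullet$ for which the current $\dbar u$ is again square integrable. With the usual sign rule this is a complex for the total degree, with differential $d''=\dbar+\delta$. Exactness of $L^2(\sC^\bullet)$ is meant in the algebraic sense: we do not take closures of images.

\begin{proposition}\label{bo.2} Assume that {\rm ($**$)} holds. Let $\sK^\bullet$ be the pullback to $\tY$ of a finite complex of Hermitian holomorphic vector bundles on $Y$. If $L^2(\sK^\bullet)$ is exact, then $\sK^\bullet$ is an exact complex of sheaves.
\end{proposition}

The proof uses the Koszul complex of commuting multiplication operators, as in Taylor's definition of the joint spectrum \cite{Ta}.

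\begin{proof}
Assume that $\sK^\bullet$ is not exact at $x\in\tY$, and let $a$ be the largest integer with $\sH^a(\sK^\bullet)_x\neq 0$. Choose bounded holomorphic functions $f_1,\ldots,f_m$ on $\tY$ and a neighborhood $U$ of $x$ in which $x$ is their only common zero. Put
$$
\sC^\bullet=\sK^\bullet\otimes\bigotimes_{i=1}^m\big(\sO_{\tY}\stackrel{f_i}{\longrightarrow}\sO_{\tY}\big),
$$
each factor on the right being placed in degrees $-1$ and $0$. Since the $f_i$ are bounded and holomorphic, they define commuting endomorphisms of the complex $L^2(\sK^\bullet)$, and $L^2(\sC^\bullet)$ is their iterated mapping cone. So $L^2(\sC^\bullet)$ is exact.

The complex $\sC^\bullet$ is exact over $U\setminus\{x\}$, whereas by Nakayama's lemma
$$
\sH^a(\sC^\bullet)_x=\sH^a(\sK^\bullet)_x/(f_1,\ldots,f_m)\cdot\sH^a(\sK^\bullet)_x\neq 0 .
$$
Shrinking $U$, choose a holomorphic section $s$ of $\sC^a$ over $U$ with $\delta s=0$ and with a non-zero class in this stalk.

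\begin{claim}\label{bo.3} There is a smooth form $u$ of total degree $a$, with compact support in $U$, such that $d''u=0$ and such that $u=s$ near $x$.
\end{claim}
\begin{proof}
Over $U\setminus\{x\}$ choose a smooth endomorphism $\sigma$ of $\sC^\bullet$ of degree $-1$ with $\delta\sigma+\sigma\delta=\id$, and extend it to forms by the sign rule. The operator $N=\dbar\sigma+\sigma\dbar$ is linear over the smooth functions and raises the form degree, so it is nilpotent. Hence $d''\sigma+\sigma d''=\id+N$ is invertible, and it commutes with $d''$. For $\kappa=\sigma\circ(\id+N)^{-1}$ one obtains
$$
d''\kappa+\kappa d''=\id .
$$
Let $\lambda$ be a smooth function with compact support in $U$, equal to $1$ near $x$, and put
$$
u=\lambda\cdot s+\dbar\lambda\wedge\kappa(s).
$$
Near $x$ one has $u=s$, and outside of $x$ one has $u=d''(\lambda\cdot\kappa(s))$.
\end{proof}

The form $u$ lies in $L^2(\sC^\bullet)$, hence $u=d''v$ for some $v\in L^2(\sC^\bullet)$. So near $x$ the section $s$ is a boundary in the complex of $(0,\bullet)$-currents with values in $\sC^\bullet$. By the Dolbeault-Grothendieck lemma the inclusion of $\sC^\bullet$ in this complex of sheaves is a quasi-isomorphism. Therefore the class of $s$ in $\sH^a(\sC^\bullet)_x$ is zero, contrary to its choice.
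\end{proof}

\section{The Hodge numbers of a variation of Hodge structures}\label{l2}

The next proposition is due to Gromov \cite[1.4.A]{Gr} for constant coefficients and to Eyssidieux \cite{Ey} in general. We include the argument, since we need a statement on cohomology without taking closures.

\begin{proposition}\label{l2.1} Assume that {\rm ($*$)} holds, and let $\tilde\sK_p$ be the pullback of $\sK_p(\V)$ to $\tY$. Then $e^p(\V)\geq 0$, and $e^p(\V)=0$ implies that $L^2(\tilde\sK_p)$ is exact.
\end{proposition}
\begin{proof}
Write $\omega=d\eta$ on $\tY$, with $\eta$ bounded, and $L=\omega\wedge\cdot\,$. The complex $L^2(\tilde\sK_p)$ consists of forms of type $(j,q)$ with values in $E^{p-j}$, and its differential is $D''=\dbar+\theta$. By the K\"ahler identities for variations of Hodge structures (\cite[\S 2]{Zu}, \cite[\S 2]{Si2}) the Laplacian $\Delta$ of $D$ is twice the one of $D''$, and it commutes with $L$.

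\begin{claim}\label{l2.2} There is a constant $C$ with $\|u\|\leq C\cdot\|\Delta u\|$ for all smooth $\V$-valued forms $u$ on $\tY$ with compact support and of degree $i\neq n$.
\end{claim}
\begin{proof}
For $i<n$ the operator $L$ is pointwise injective, so $\|u\|\leq C_1\|Lu\|$. From
$Lu=D(\eta\wedge u)+\eta\wedge Du$ one obtains
$$
\|Lu\|^2=\langle D^*Lu,\eta\wedge u\rangle+\langle Lu,\eta\wedge Du\rangle\leq C_2\cdot\|u\|\cdot(\|D^*Lu\|+\|Du\|).
$$
Moreover $\|Du\|^2\leq\|\Delta u\|\cdot\|u\|$ and
$$
\|D^*Lu\|^2\leq\langle\Delta Lu,Lu\rangle=\langle L\Delta u,Lu\rangle\leq C_3\cdot\|\Delta u\|\cdot\|u\|.
$$
Altogether $\|u\|^2\leq C_4\|u\|^{3/2}\|\Delta u\|^{1/2}$, as claimed. For $i>n$ one uses that $L^{i-n}$ is a pointwise isomorphism from degree $2n-i$ to degree $i$. It is bounded, has a bounded inverse, and commutes with $\Delta$.
\end{proof}

Since $\tY$ is complete, $\Delta$ is essentially self-adjoint \cite{Ch}. By the Claim the Laplacian of the Hilbert complex $L^2(\tilde\sK_p)$ is bounded from below by some $c>0$ in all degrees $i\neq n$. So the complex is exact in these degrees. A form $u$ of degree $n-1$ in the domain of $D''$, orthogonal to the kernel of $D''$, satisfies ${D''}^*u=0$, hence $\|D''u\|^2\geq c\|u\|^2$. Therefore the image of $D''$ in degree $n$ is closed, and the cohomology in degree $n$ is isomorphic to the space $\sH$ of square integrable harmonic forms in $L^2(\tilde\sK_p)$.

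Atiyah's $L^2$-index theorem \cite{At}, applied to the elliptic operator $D''+{D''}^*$, says that
$$
\chi(\sK_p(\V))=(-1)^n\cdot\dim_{\pi_1(Y)}\sH .
$$
The von Neumann dimension on the right is non-negative, and it is zero only if $\sH=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{in.2}]
The inequality is part of Proposition \ref{l2.1}. Obviously c) implies b), and b) implies a). By Propositions \ref{l2.1} and \ref{bo.2}, a) implies c).
\end{proof}

\section{Hodge degrees and slopes}\label{sl}

We start with some linear algebra. Let $M=\bigoplus M^p\neq 0$ be a finite dimensional graded vector space, with smallest degree $p_{\min}$ and largest degree $p_{\max}$. Let an $n$-dimensional vector space $T$ act on $M$ by commuting operators of degree $-1$. Write $K_p(M,T)$ for the Koszul complex with terms $M^{p-j}\otimes\bigwedge^jT^\vee$, and $J(M,T)$ for the set of all $p$ for which it is not exact. The smallest element of $J(M,T)$ is $p_{\min}$ and the largest one is $p_{\max}+n$.

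A finite exact complex of locally free sheaves splits locally. So in the Set-up \ref{in.1} Theorem \ref{in.2} implies that
\begin{equation}\label{eqsl.1}
J(E_y,T_{Y,y})\subset J(\V)\quad\mbox{for all }y\in Y,
\end{equation}
where $E_y$ and $T_{Y,y}$ denote the fibres at $y$.

\begin{lemma}\label{sl.1} \
\begin{enumerate}
\item[a.] For a finite set $J\subset\Z$, the Laurent polynomials $\sum_{p\in J}a_pt^p$ which are divisible by $(1-t)^n$ form a vector space of dimension $\max\{0,\#J-n\}$.
\item[b.] $\#J(M,T)\geq n+1$.
\item[c.] If $\#J(M,T)=n+1$ and $p_{\min}<p_{\max}$, then $T\to\End(M)$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
Divisibility means that $\sum a_pp^i=0$ for $0\leq i<n$. So a) follows from the non-vanishing of Vandermonde determinants.

The Euler characteristic of $K_p(M,T)$ is the coefficient of $t^p$ in the non-zero Laurent polynomial $(1-t)^n\cdot\sum_p\dim(M^p)t^p$. Hence a) implies b).

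In c) assume that $T=T'\oplus\C v$, where $v\neq 0$ acts by zero. Then $K_p(M,T)$ is the direct sum of $K_p(M,T')$ and of a shift of $K_{p-1}(M,T')$. For $J'=J(M,T')$ one finds
$$
J(M,T)=J'\cup(J'+1).
$$
By b) one has $\#J'\geq n$, so this union can only have $n+1$ elements if $J'$ consists of $n$ consecutive integers. Then $J(M,T)$ consists of $n+1$ consecutive integers, and $p_{\min}=p_{\max}$.
\end{proof}

The equations in a) are those used by Herzog and K\"uhl \cite{HK} to determine the ranks in a pure resolution. They determine the degrees as well.

From now on we assume that $\omega_Y$ is ample. This holds for all K\"ahler hyperbolic manifolds (see \cite{Gr} and \cite[Theorem 2.11]{CY}). Degrees and slopes are taken with respect to $\omega_Y$, and we write $\mu=\mu(\Omega^1_Y)>0$. The rank and the degree of a complex are the alternating sums of those of its terms. Consider
\begin{gather*}
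a(t)=\sum_p\rk(E^p)t^p,\qquad b(t)=\sum_p\deg(E^p)t^p,\\
r(t)=\sum_p\rk(\sK_p(\V))t^p,\qquad c(t)=\sum_p\deg(\sK_p(\V))t^p.
\end{gather*}
The sheaf $\Omega^j_Y$ has rank $\binom{n}{j}$ and slope $j\mu$. Hence
\begin{equation}\label{eqsl.2}
r=(1-t)^n\cdot a\quad\mbox{and}\quad c=(1-t)^n\cdot b-n\mu\cdot t(1-t)^{n-1}\cdot a.
\end{equation}
Let $p_0=a'(1)/a(1)$ be the mean Hodge index of $\V$.

\begin{proposition}\label{sl.2} Assume that $\sK_p(\V)$ is exact for all $p$ outside of a set $J$ of $n+1$ integers. Then
\begin{equation}\label{eqsl.3}
\deg(E^p)=(p-p_0)\cdot\mu\cdot\rk(E^p)\quad\mbox{for all }p.
\end{equation}
\end{proposition}
\begin{proof}
By (\ref{eqsl.2})
$$
c-\mu tr'=(1-t)^n\cdot(b-\mu ta'),
$$
where $'$ denotes the derivative in $t$. Both this Laurent polynomial and $r\neq 0$ have their exponents in $J$ and are divisible by $(1-t)^n$. By Lemma \ref{sl.1}, a), the first one is a multiple of the second. So $b-\mu ta'=\gamma\cdot a$ for some $\gamma\in\Q$. Since $E$ carries a flat connection, $b(1)=0$ and $\gamma=-\mu p_0$.
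\end{proof}

In weight one, (\ref{eqsl.3}) is the Arakelov equality of \cite{VZ2}. In general it is the numerical part of Viehweg's Arakelov condition \cite[2.2]{Vi}. We exploit it by a Bochner formula of the kind familiar from the Schwarz lemma, and we claim no originality for this step. Related rigidity statements can be found in \cite{KM1} and, over curves, in \cite{BCGT}.

Give $Y$ the K\"ahler-Einstein metric of Aubin and Yau \cite{Ya}, normalized such that the mean curvature of $\Omega^1_Y$, i.e. the contraction of its curvature with the metric, is the identity. In a unitary coframe write $\theta=\sum\theta_i\,dz_i$. The flatness of $D$ says that the curvature of $E$ has the components $[\theta_j^*,\theta_i]$. So the mean curvature of $E$ is
$$
\Phi=\sum_{i=1}^n[\theta_i^*,\theta_i].
$$
Let $H$ be the endomorphism of $E$ which acts on $E^p$ by $p-p_0$.

\begin{lemma}\label{sl.3} If (\ref{eqsl.3}) holds, then $\theta$ is a parallel section of $\End(E)\otimes\Omega^1_Y$, and $\Phi=H$.
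\end{lemma}
\begin{proof}
Let $\int$ denote the mean value over $Y$. For a Hermitian holomorphic bundle $\sF$ with mean curvature $\Phi_\sF$, and for a holomorphic section $s$ of $\sF$, the formulae of Chern-Weil and Bochner say that
$$
\deg(\sF)=\mu\cdot\int\tr(\Phi_\sF)\quad\mbox{and}\quad\int|\nabla s|^2=\int\langle\Phi_\sF s,s\rangle .
$$
The mean curvature of $\End(E)\otimes\Omega^1_Y$ maps $\theta$ to $[\Phi,\theta]+\theta$, and
$$
\langle[\Phi,\theta],\theta\rangle=\sum_i\tr(\Phi\cdot[\theta_i,\theta_i^*])=-|\Phi|^2 .
$$
So $\int|\nabla\theta|^2=\int(|\theta|^2-|\Phi|^2)$. On the other hand $[\theta_i,H]=\theta_i$, hence
$$
\tr(H\Phi)=\sum_i\tr(\theta_i^*\cdot[\theta_i,H])=|\theta|^2 .
$$
Together these give
\begin{multline*}
\int\big(|\nabla\theta|^2+|\Phi-H|^2\big)=\tr(H^2)-\int\tr(H\Phi)=\\
\sum_p(p-p_0)\cdot\Big((p-p_0)\cdot\rk(E^p)-\frac{\deg(E^p)}{\mu}\Big).
\end{multline*}
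By (\ref{eqsl.3}) the right hand side is zero.
\end{proof}

\section{The structure of $\tY$ and of the monodromy group}\label{un}

Let $V$ be the space of flat sections of $\V$ over $\tY$, and let $\tau:\pi_1(Y)\to{\rm U}(V,Q)$ be the monodromy representation. We identify all fibres $E_x$, for $x\in\tY$, with $V$. Throughout this section we assume that $\theta$ is parallel and that $\theta:T_Y\to\End(E)$ is injective.

\begin{proposition}\label{un.1} There is a connected semisimple subgroup $G\subset{\rm U}(V,Q)$ without compact factors, normalized by the image of $\tau$, with the following properties.
\begin{enumerate}
\item[a.] The period map identifies $\tY$ with an orbit $G/K$, and $G/K$ is a bounded symmetric domain. In particular the pullback of $\V$ is homogeneous.
\item[b.] For $x\in\tY$ the endomorphism $\Phi_x$ lies in the complexified Lie algebra $\fg_\C$ of $G$. It acts on $\fg_\C$ with the eigenvalues $-1,0,1$, and $\theta(T_{\tY,x})$ is the eigenspace for $-1$.
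\end{enumerate}
\end{proposition}
\begin{proof}
Consider the $\nabla$-parallel subbundles
$$
\fp^-=\theta(T_Y),\qquad\fp^+=(\fp^-)^*,\qquad\fk=[\fp^+,\fp^-]
$$
of $\End(E)$. The first two are commutative, since $\theta\wedge\theta=0$. The third one is spanned by the curvature components of $E$. Curvature preserves parallel subbundles, so $[\fk,\fp^\pm]\subset\fp^\pm$, and
$$
\fg_\C=\fp^-\oplus\fk\oplus\fp^+
$$
is a bundle of Lie subalgebras. It is preserved by $\nabla$ and by the brackets with $\theta$ and $\theta^*$, hence by $D$. So it is given by a fixed subalgebra of $\End(V)$, normalized by the image of $\tau$.

Since $\theta$ is parallel, it is annihilated by the mean curvature, i.e. $[\Phi,\theta]=-\theta$. This proves b), and it shows that $\fg_\C=[\fg_\C,\fg_\C]$. Being stable under $*$, the algebra $\fg_\C$ is reductive, hence semisimple.

Write $\psi=\theta+\theta^*$. The $Q$-adjoint of an endomorphism $\xi$ of degree $j$ is $(-1)^j\xi^*$. So the elements of $\fg_\C$ which are skew-adjoint for $Q$ form a real form $\fg$. At each $x$ it has the Cartan decomposition $\fg=\fk_{0,x}\oplus\fp_{0,x}$, where $\fk_{0,x}$ consists of the $h_x$-skew-Hermitian elements of $\fk_x$, and $\fp_{0,x}$ of the values of $\psi$ on real tangent vectors. As $\fp_{0,x}$ generates $\fg$, there are no compact factors. Let $G$ be the connected subgroup with Lie algebra $\fg$.

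Fix a point $x$. An element of $G$ which preserves the Hodge decomposition at $x$ preserves $h_x$. So the stabilizer of this decomposition is the maximal compact subgroup $K=\exp(\fk_{0,x})$. Along a path $\alpha$ starting at $x$, the parallel transport $u(t)$ for $\nabla$ solves
$$
u'(t)=-\psi(\alpha'(t))\cdot u(t),\qquad u(0)=\id .
$$
Hence it lies in $G$. It carries the Hodge decomposition at $x$ to the one at $\alpha(t)$, so the period map takes values in the orbit $G/K$.

The differential of the period map is $-\psi$, hence bijective. The pullback of the invariant metric given by the trace form is $\tr(\psi^2)$. It descends to $Y$, so it is complete, and $\tY\to G/K$ is a covering. Since $G/K$ is simply connected, this map is a diffeomorphism. Finally, the period map is holomorphic and $G$ acts holomorphically on the period domain. The complex structure on $\fp_{0,x}$ is given by the bracket with $-\sqrt{-1}\cdot\Phi_x\in\fk_{0,x}$. So $G/K$ is Hermitian symmetric of non-compact type.
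\end{proof}

The points of $\tY$ correspond to the Cartan decompositions of $\fg$. In this way $\Aut(\tY)^+$ is identified with $\Aut(\fg)^+$, and $\gamma\in\pi_1(Y)$ acts by conjugation with $\tau(\gamma)$.

\begin{proposition}\label{un.2} Assume in addition that $\V$ is the complexification of a $\Z$-variation of Hodge structures, and that each $E^p$ is a sum of eigenspaces of $\Phi$. Let $M$ be the identity component of the Zariski closure over $\Q$ of the image of $\tau$. Then the Lie algebra of $M(\R)$ is the direct sum of $\fg$ and of a compact ideal, and $Y$ is a Shimura variety.
\end{proposition}
\begin{proof}
The group $M$ is semisimple (\cite[4.2.9]{De1}, see also \cite{An}). Its real points preserve $Q$ and normalize $\fg_\C$, hence they normalize $\fg$. So we obtain
$$
\pi:M(\R)^+\longrightarrow\Aut(\fg)^+=\Aut(\tY)^+ .
$$
The centralizer $Z$ of $\fg$ in ${\rm U}(V,Q)$ commutes with $\Phi_x$. By assumption it preserves the Hodge decomposition at $x$, hence $h_x$. So $Z$ and the kernel of $\pi$ are compact.

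Choose a subgroup $\Gamma$ of finite index in $\pi_1(Y)$ with $\tau(\Gamma)\subset M(\R)^+$. Then $\Gamma=\pi(\tau(\Gamma))$ is a cocompact lattice in $\Aut(\fg)^+$. It normalizes the Lie algebra of the image of $\pi$, which is therefore an ideal by Borel's density theorem \cite{Bo}. As $\fg$ has no compact factors, a lattice is not contained in a proper connected normal subgroup. So $\pi$ is surjective.

The group $\pi(M(\Z)\cap M(\R)^+)$ is discrete, since $\pi$ is proper. It contains the lattice $\Gamma$, necessarily with finite index. Hence $\pi_1(Y)$ is arithmetic.

The Lie algebra of $M(\R)$ lies in the normalizer $\fg\oplus{\rm Lie}(Z)$ of $\fg$. Its non-compact simple ideals project to zero in the compact algebra ${\rm Lie}(Z)$, so they lie in $\fg$. Its compact simple ideals project to compact ideals of $\fg$, hence to zero. The first assertion now follows from the surjectivity of $\pi$.
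\end{proof}

\section{Homogeneous variations of Hodge structures}\label{ho}

Let $\fg_\C$ be a semisimple Lie algebra, and let $z\in\fg_\C$ be a semisimple element which acts on $\fg_\C$ with the eigenvalues $-1,0,1$. Let $\fk$ and $\fu$ be the eigenspaces for $0$ and $1$, and $n=\dim(\fu)$. Choose a Cartan subalgebra containing $z$, and a system of positive roots containing those of $\fu$. Write $\rho$ for half the sum of the positive roots, $W$ for the Weyl group, and $W^1$ for the set of representatives of minimal length of $W_\fk\backslash W$.

Let $V_\lambda$ be the irreducible module of highest weight $\lambda$. We grade it by the eigenvalues of $p_0-z$, for a constant $p_0$ making them integers. The complex $K_p(V_\lambda,\fu)$ is the part of the Chevalley-Eilenberg complex of $\fu$ on which $p_0-z$ acts by $p$. Kostant's theorem \cite[5.14]{Ko} says that $H^j(\fu,V_\lambda)$ is the direct sum of the irreducible $\fk$-modules of highest weight $w(\lambda+\rho)-\rho$, for $w\in W^1$ of length $\ell(w)=j$. The elements $w^{-1}z$ run through the orbit $Wz$, so
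\begin{equation}\label{eqho.1}
J(V_\lambda,\fu)=\{p_0+\rho(z)-(\lambda+\rho)(z');\ z'\in Wz\}.
\end{equation}

\begin{lemma}\label{ho.1} For all integers $m\geq 0$ one has $\#J(V_{m\rho},\fu)=n+1$.
\end{lemma}
\begin{proof}
For $w\in W^1$ the weight $\rho-w\rho$ is a sum of $\ell(w)$ roots of $\fu$. Hence
$$
(m\rho+\rho)(w^{-1}z)=(m+1)\cdot(\rho(z)-\ell(w)),
$$
and $\ell(w)$ takes the values $0,\ldots,n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{in.3}]
The inequality (\ref{eqin.2}) follows from (\ref{eqsl.1}) and Lemma \ref{sl.1}, b).

Assume that it is an equality for some $\V$ with $\theta\neq 0$. By Theorem \ref{in.2}, Proposition \ref{sl.2} and Lemma \ref{sl.3} the Higgs field is parallel and $\Phi=H$. By Lemma \ref{sl.1}, c), the map $\theta:T_Y\to\End(E)$ is injective. So Proposition \ref{un.1} shows that $\tY$ is a bounded symmetric domain and that the pullback of $\V$ is homogeneous. A $\Z$-variation with infinite monodromy is not unitary. For such a variation Proposition \ref{un.2} shows in addition that $Y$ is a Shimura variety.

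Conversely, let $Y$ be a Shimura variety. In the definition of arithmeticity we may replace $M$ by its adjoint group. Then $M(\R)^+$ is the product of $\Aut(\tY)^+$ and of a compact group. Choose a torsion free arithmetic subgroup $\Gamma\subset M(\Q)\cap M(\R)^+$ which maps isomorphically onto a subgroup of finite index in $\pi_1(Y)$. It defines a finite \'etale covering $\nu:Y'\to Y$.

The Lie algebra $\fm$ of $M$, with a $\Gamma$-stable lattice, defines a $\Z$-variation of Hodge structures of weight zero on $Y'$, polarized by the Killing form (see \cite[1.1]{De2}). Its bidegrees are $(-1,1)$, $(0,0)$ and $(1,-1)$, and its Higgs field is the adjoint action of $\fu=\fm^{-1,1}\cong T_{Y'}$.

Let $N$ be the number of positive roots of $\fm_\C$. Consider the subspace of $\bigwedge^N\fm_\C$ spanned by the determinants of the nilradicals of all Borel subalgebras. It is the irreducible module $V_{2\rho}$. It is defined over $\Q$, since $\Aut(\C)$ permutes the Borel subalgebras. So it gives a non-unitary $\Z$-variation of Hodge structures $\W$ on $Y'$.

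The fibres of $\sK_p(\W)$ are the complexes $K_p(V_{2\rho},\fu)$. By Lemma \ref{ho.1} all but $n+1$ of them are exact. Since $H^*(Y,\nu_*\W)=H^*(Y',\W)$, compatibly with the Hodge filtrations, $\nu_*\W$ gives equality in (\ref{eqin.2}).

If $\tY$ is a bounded symmetric domain and $\pi_1(Y)$ is arbitrary, the same construction applies over $\R$, with $\fm={\rm Lie}(\Aut(\tY))$ and $\Gamma=\pi_1(Y)\cap\Aut(\tY)^+$.
\end{proof}

For a ball the orbit $Wz$ has $n+1$ elements, so every $V_\lambda$ gives equality in (\ref{eqin.2}). The corresponding modules over the symmetric algebra of $\fu$ are those used by Eisenbud, Fl{\o}ystad and Weyman \cite{EFW} to construct pure resolutions.

\begin{proof}[Proof of Theorem \ref{in.4}]
Assume that $e^p(\V)=0$. By Theorem \ref{in.2} the map
$$
\theta:E^{1,0}\otimes\Omega_Y^{p-1}\longrightarrow E^{0,1}\otimes\Omega^p_Y
$$
is an isomorphism. So $\V$ is not unitary and $J(\V)=\{0,\ldots,n+1\}\setminus\{p\}$. As in the preceding proof, $\Phi=H$ and Proposition \ref{un.1} applies. Fix $x\in\tY$, and put $z=-\Phi_x$ and $\fu=\theta(T_{\tY,x})$.

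Decompose $V$ into irreducible $\fg_\C$-modules, orthogonal for $h_x$. They are stable under $H$ and $G$, so they define homogeneous sub-variations of Hodge structures on $\tY$. Let $V_\lambda$ be one of them. The complex $K_p(V_\lambda,\fu)$ is exact, so $z$ has exactly two eigenvalues on $V_\lambda$. By Lemma \ref{sl.1}, c), the space $\fu$ acts faithfully on $V_\lambda$, hence each simple factor of $\fg_\C$ acts non-trivially. Two simple factors would produce at least three eigenvalues of $z$. So $\fg_\C$ is simple.

The irreducible modules on which $z$ has two eigenvalues were listed by Satake (\cite{Sa}, see also \cite[1.3.9]{De2}). They are
\begin{itemize}
\item the wedge products of the standard module of $\mathfrak{su}(n,1)$,
\item the standard module of $\mathfrak{su}(a,b)$ and its dual, for $a,b\geq 2$,
\item the standard modules of $\mathfrak{sp}(2r,\R)$, for $r\geq 3$, and of $\mathfrak{so}^*(2r)$, for $r\geq 4$,
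\item the spin or half-spin modules of $\mathfrak{so}(n,2)$, for $n\geq 3$.
\end{itemize}
In each case $J(V_\lambda,\fu)$ is a subset of $\{0,\ldots,n+1\}$ containing $0$ and $n+1$. By (\ref{eqho.1}) it is, up to sign and translation, the set $\Sigma$ of values of $\lambda+\rho$ on $Wz$. We have to decide when $\#\Sigma\leq n+1$.

For $\mathfrak{su}(n,1)$ one has $\#Wz=n+1$. So for each $\bigwedge^j\BL$, with $1\leq j\leq n$, one of the complexes $K_1,\ldots,K_n$ is exact. The Hodge bundles have the ranks $\binom{n}{j}$ and $\binom{n}{j-1}$. The two terms of $K_p$ have the same dimension only for $p=j$.

For $\mathfrak{su}(a,b)$ one has $n=ab$, and by duality it suffices to consider the standard module. With $N=a+b$ one can take $\lambda+\rho=(N+1,N-1,N-2,\ldots,1)$. Up to translation $\Sigma$ is the set of sums of $a$ distinct entries. The sums not involving $N+1$ give the $a(b-1)+1$ smallest possible values, and the other ones give the $(a-1)b+1$ largest ones. For $a,b\geq 2$ these numbers add up to at least $n+2$, so no value is missing.

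For $\mathfrak{sp}(2r,\R)$ one has $n=\binom{r+1}{2}$ and $\lambda+\rho=(r+1,r-1,\ldots,1)$. Up to translation $\Sigma$ is the set of all sums of distinct entries. It consists of the $\binom{r}{2}+1$ smallest and the $\binom{r}{2}+1$ largest possible values. For $r\geq 3$ no value is missing.

For $\mathfrak{so}^*(2r)$ one has $n=\binom{r}{2}$ and $\lambda+\rho=(r,r-2,\ldots,1,0)$, and one takes the sums of an even number of distinct entries. Because of the entry $0$ this gives the same set as for $\mathfrak{sp}(2r-2,\R)$. For $r\geq 4$ no value is missing.

For $\mathfrak{so}(n,2)$ the set $\Sigma$ consists of the entries of $\lambda+\rho$ and of their negatives. If $n=2r-2$, then $\lambda+\rho=(r-\frac{1}{2},\ldots,\frac{3}{2},\pm\frac{1}{2})$ and $\#\Sigma=n+2$. If $n=2r-1$, then $\lambda+\rho=(r,\ldots,1)$. Exactly the middle value is missing, and it corresponds to $p=r$.

So we are in case i) or ii). Conversely, in those two cases the calculation shows that $\sK_p(\V)$ is exact, hence that $e^p(\V)=0$.
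\end{proof}

In higher weight one missing Hodge degree does not make an arbitrary variation homogeneous, so the condition $\#J(\V)=n+1$ is needed for the last assertion of Theorem \ref{in.3}, a).

\begin{example}\label{ho.2} Let $Y$ be a curve of genus at least $3$, let $y\in Y$, and let $\sL=\omega_Y(-y)$. Put
$$
E^2=\sL,\qquad E^1=\sL\otimes\omega_Y^{-1},\qquad E^0=\sL^{-2}\otimes\omega_Y .
$$
Let $\theta$ be the identity on $E^2$, and the natural inclusion $\sO_Y(-y)\to\sO_Y(2y)$ on $E^1$. Both $E^0$ and $E^1\oplus E^0$ have negative degree. So $(E,\theta)$ is a stable system of Hodge bundles of degree zero, and by \cite{Si1} it comes from a variation $\V$. One has $J(\V)=\{0,1,3\}$. The rank of $\theta$ drops at $y$, so the pullback of $\V$ is not homogeneous.
\end{example}

\section{Families of Abelian varieties}\label{av}

Let $f:X\to Y$ be as in Theorem \ref{in.5}. By Lemma \ref{bo.1} we are in the Set-up \ref{in.1}. Write $F^{1,0}$ and $F^{0,1}$ for the Hodge bundles of $R^1f_*\C_X$, and
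$$
m=\mu(F^{1,0})-\mu(F^{0,1})=2\cdot\mu(F^{1,0}).
$$

\begin{proposition}\label{av.1} The condition i) in Theorem \ref{in.5} implies that $m=\mu$.
\end{proposition}
\begin{proof}
We use the notations of Section \ref{sl} for $\V=R^kf_*\C_X$. Its Hodge bundles
$$
E^i=\bigwedge^iF^{1,0}\otimes\bigwedge^{k-i}F^{0,1}
$$
are non-zero for $p_{\min}=\max\{0,k-g\}\leq i\leq p_{\max}=\min\{k,g\}$, and they have the slopes $(i-\frac{k}{2})\cdot m$. So
$$
a(t)=\sum_i\binom{g}{i}\binom{g}{k-i}t^i\quad\mbox{and}\quad b=m\cdot\big(ta'-\tfrac{k}{2}a\big).
$$
Put $q=(1-t)^{n-1}\cdot a=\sum q_it^i$. Then (\ref{eqsl.2}) gives
\begin{equation}\label{eqav.1}
r=(1-t)\cdot q\quad\mbox{and}\quad c=m\cdot\big(tr'-\tfrac{k}{2}r\big)+n\cdot(m-\mu)\cdot tq .
\end{equation}
By Theorem \ref{in.2} the complex $\sK_p(\V)$ is exact. In particular $p_{\min}<p<p_{\max}+n$, and the coefficients of $t^p$ in $r$ and in $c$ are zero. By (\ref{eqav.1})
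$$
q_p=q_{p-1}\quad\mbox{and}\quad(m-\mu)\cdot q_{p-1}=0 .
$$
So it remains to verify:

\begin{claim}\label{av.2} The coefficients $q_{p-1}$ and $q_p$ are not both zero.
\end{claim}

The number $a(t)$ is the coefficient of $s^{2g-k}$ in $(s+t)^g(s+1)^g$. If it is zero, then $s=0$ is a root of the $(2g-k)$-th derivative of this polynomial. By the Gauss-Lucas theorem $0$ lies on the segment from $-t$ to $-1$, so $t$ is real. Hence $a$ and $q$ have only real roots.

By Rolle's theorem the derivative of a non-constant polynomial with only real roots again has only real roots, and a root of multiplicity $j\geq 2$ of the derivative is a root of multiplicity $j+1$ of the polynomial. The degree of $q$ is $p_{\max}+n-1\geq p$. If $q_{p-1}=q_p=0$, then $0$ is a multiple root of the $(p-1)$-th derivative of $q$, so $q$ is divisible by $t^{p+1}$. This contradicts $q_{p_{\min}}\neq 0$, and proves the Claim.
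\end{proof}

\begin{proof}[Proof of Theorem \ref{in.5}]
Let $\theta$ and $\Phi$ now refer to $R^1f_*\C_X$. In case i), Proposition \ref{av.1} says that $R^1f_*\C_X$ satisfies (\ref{eqsl.3}), with $p_0=\frac{1}{2}$. In case ii), write $R^1f_*\C_X$ as an orthogonal sum of irreducible sub-variations. By Theorem \ref{in.2} and Proposition \ref{sl.2} each of them satisfies (\ref{eqsl.3}), with $0<p_0<1$.

In both cases Lemma \ref{sl.3} shows that $\theta$ is parallel, and that $\Phi$ is positive definite on $F^{1,0}$ and negative definite on $F^{0,1}$. Since $\varphi$ is finite, $\theta$ is injective on $T_Y$ at a general point, hence everywhere. So $\varphi$ is an immersion, and Propositions \ref{un.1} and \ref{un.2} apply. In particular $Y$ is a Shimura variety.

For the remaining statements we may replace $Y$ by a finite \'etale covering and assume that the monodromy group is contained in $M$. Then the algebra $A$ of endomorphisms of the local system $R^1f_*\Q_X$ is the commutant of $M$. By Proposition \ref{un.2} it commutes with $\fg$, hence with $\Phi$. So $A$ is of bidegree $(0,0)$, and by \cite{Fa} the family is rigid.

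Let $\Hg$ be the Hodge group of a very general fibre. By \cite[Theorem 1]{An} the group $M$ is normal in the derived group $\Hg^{\rm der}$. Write $\Hg^{\rm der}=M\cdot M'$, where $M'$ is connected, semisimple and commutes with $M$. Then $M'(\C)$ is contained in $A\otimes\C$. Since $A$ consists of Hodge classes, it commutes with $\Hg$. So $M'$ is commutative, hence trivial.

The image of $\varphi$ lies in the Shimura subvariety of Hodge type defined by $\Hg$ (see \cite{Mo}). This subvariety is the image of the symmetric space of $\Hg^{\rm der}(\R)=M(\R)$. By Proposition \ref{un.2} that space is $G/K$, of dimension $n$. As $\varphi(Y)$ is closed and $n$-dimensional, the two subvarieties coincide.
\end{proof}

\end{document}
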